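\documentclass{article}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Table}{\textsc{Table-Ascent}}
\newcommand{\Adv}{\textsc{Advance}}
\newcommand{\Precise}{\textsc{Precise-Ascent}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Exact}{\textsc{Exact-Ascent}}

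\title{Continuous Submodular Maximization:\\ The Exact Ratio $1-1/e$ with Nearly Quadratic Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a monotone continuous submodular function of $n$ variables under a linear constraint, with no diminishing returns assumption. Feldman and Karbasi obtained the ratio $1-1/e-\eps$, up to an additive error proportional to the smoothness parameter, using roughly $n^4\,\mathrm{poly}(1/\eps)$ function evaluations. We give a randomized algorithm, \Exact, that attains the ratio $1-1/e$ itself, with neither error term, using $\tilde O(n^2)$ evaluations. Smoothness enters only through logarithmic factors in this bound. The result is new even for set functions under a knapsack constraint, where the best previous bounds were $O(n^4)$ for the ratio $1-1/e$, and $\tilde O(n^3/\eps)$ for the ratio $1-1/e-\eps$ with polynomial dependence on $1/\eps$. We also give a deterministic algorithm, \Table, that attains $1-1/e-\eps$ using $(1/\eps)^{O(1/\eps^2)}\cdot\tilde O(n)$ evaluations. The previous nearly linear algorithm, which is for set functions, has the factor $(1/\eps)^{O(1/\eps^4)}$.
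\end{abstract}

\section{Introduction}

Many allocation problems ask how to divide a budget among resources that partly substitute for one another. Submodularity is the standard way to express this substitution. When each resource is either bought or not bought, the objective is a set function. If it is monotone, a $1-1/e$ fraction of the optimum can be found in polynomial time~\cite{Sviridenko}, and no larger constant is possible with polynomially many evaluations~\cite{NW}.

When resources can be bought in any amount, the objective is a continuous submodular function~\cite{Bach,Bian}. Submodularity then restricts only the interaction between different coordinates. Along a single coordinate the function may have thresholds and increasing returns. The subclass of DR-submodular functions excludes this behavior by requiring concavity in each coordinate.

Feldman and Karbasi~\cite{FK} showed that the extra requirement is not needed under one linear constraint. For an $L$-smooth monotone submodular function $F$ and a budget $B$, their main theorem finds a solution of value at least
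\[
(1-1/e-4\eps)\cdot F(\opt)-\eps(B+2)L
\]
in time $O(n^4\sqrt B/\eps^{2.5}+n^4\log n/\eps^3)$. Making this guarantee purely multiplicative costs a polynomial in $L$.

We improve both the guarantee and the complexity. Let $\Lambda=\log_2\big(n(1+LB^2/\OPT)\big)$, where $\OPT=F(\opt)-F(\vzero)$. \textbf{Our results} are the following.
\begin{itemize}
\item \Exact\ returns, with probability at least $1-1/n$, a solution of value at least $(1-1/e)\cdot F(\opt)$. It evaluates $F$ only $O(n^2(\Lambda^3+\log^6 n))$ times (Theorem~\ref{thm:exact}).
\item \Table\ deterministically returns a solution of value at least $(1-1/e-\eps)\cdot F(\opt)$ using $(1/\eps)^{O(1/\eps^2)}\,n\Lambda^2$ evaluations (Theorem~\ref{thm:linear}).
\end{itemize}
Both algorithms also apply to set functions under a knapsack constraint, and both improve the best bounds we know for that problem (Table~\ref{tab:sets}). The improvements are asymptotic. The absolute constant hidden in the first bound is enormous, and we do not propose either algorithm for practical use.

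\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Ratio & Evaluations & Reference\\
\hline
$1-1/e$ & $O(n^5)$ & \cite{Sviridenko}\\
$1-1/e$ & $O(n^4)$ & \cite{FNS,KSS}\\
$1-1/e-\eps$ & $\tilde O(n^3/\eps)$ & \cite{FNS}\\
$0.6174-\eps$ & $\tilde O(n^2/\eps)$ & \cite{FNS}\\
$1-1/e$ & $O(n^2\log^6 n)$, randomized & Theorem~\ref{thm:exact}\\
\hline
$1-1/e-\eps$ & $(1/\eps)^{O(1/\eps^4)}\,n\log n$ & \cite{EN}\\
$1-1/e-\eps$ & $(1/\eps)^{O(1/\eps^2)}\,n\log n$ & Theorem~\ref{thm:linear}\\
\hline
\end{tabular}
\caption{Monotone submodular set functions under a knapsack constraint.}\label{tab:sets}
\end{table}

\Exact\ guesses one coordinate of the optimum, whereas \cite{FK,FNS,KSS} guess two. If some coordinate carries a constant fraction of the optimal value, guessing it leaves constant slack, and \Table\ completes the solution. Otherwise, take $B=1$ and let $G$ be the sum of the squares of the optimal coordinates. We show that a suitable ascent gains almost $G/2$ in the logarithm of the missing value. This gain and one guess together pay for the budget left unused at the end. The ascent must be accurate to within a small fraction of $G$, which we achieve with $\tilde O(n/G)$ evaluations. Whenever a guess is needed, there are $\Omega(1/G)$ suitable coordinates, so $\tilde O(nG)$ random guesses suffice. The two factors of $G$ cancel.

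\subsection{Related Work}

For monotone DR-submodular functions over convex sets, gradient ascent gives the ratio $1/2$~\cite{Hassani}, and a Frank--Wolfe method gives $1-1/e$ when the set is down-closed~\cite{Bian}. Without diminishing returns, Niazadeh et al.~\cite{Niazadeh} obtained $1/2$ for non-monotone functions over a box. On the integer lattice, Soma et al.~\cite{SKIK} obtained $1-1/e$ under a knapsack constraint in pseudo-polynomial time. Soma and Yoshida~\cite{SY} gave polynomial time algorithms for a cardinality constraint and, assuming diminishing returns, for a knapsack constraint. The work closest to ours is~\cite{FK}, from which we take the idea of locating a coordinate by binary search on its value.

For set functions, combining enumeration with the density greedy algorithm goes back to Khuller et al.~\cite{KMN} and Sviridenko~\cite{Sviridenko}, who guess three elements. Feldman et al.~\cite{FNS} and Kulik et al.~\cite{KSS} showed that two suffice. With one guess, \cite{FNS} obtained the ratio $0.6174$. The ratio $1/2-\eps$ is achievable in linear time~\cite{LFKK}, and any constant ratio requires $\tilde\Omega(n)$ evaluations~\cite{PR}. For a matroid constraint, Terao~\cite{Terao} recently obtained $1-1/e-\eps$ with $\tilde O(n)\,\mathrm{poly}(1/\eps)$ queries.

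\Table\ follows the outline of Ene and Nguyen~\cite{EN}, who build on Badanidiyuru and Vondr\'ak~\cite{BV} and on continuous greedy~\cite{CCPV}. That outline guesses the marginal values of the important optimal elements, takes fractions of their cheapest substitutes, and packs the rest by lazy greedy. Our savings come from guessing a monotone table and from carrying unused budget between rounds. Sampling was used to obtain a logarithmic dependence on the precision under a cardinality constraint in~\cite{BFS,Lazier}. Our sampling rule is different, and its threshold update resembles Dinkelbach's method~\cite{Dinkelbach}. The gain of $G/2$ is the knapsack counterpart of the gap between $(1-1/k)^k$ and $1/e$ in~\cite{NWF}.

\section{Preliminaries and Problem Formulation}

Let $\cX=\prod_{i=1}^n\cX_i$ with $n\ge2$. A function $F\colon\cX\to\mathbb R_+$ is \emph{submodular} if $F(\vx)+F(\vy)\ge F(\vx\vee\vy)+F(\vx\wedge\vy)$ for all $\vx,\vy$, where $\vee$ and $\wedge$ are the coordinate-wise maximum and minimum. It is \emph{monotone} if it is non-decreasing in each coordinate. For such a function we consider
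\begin{equation}\label{eq:problem}
\max\{F(\vx):\vx\in\cX,\ \|\vx\|_1\le B\}\enspace,
\end{equation}
and we write $\opt$ for an optimal vector. A linear constraint with positive weights takes this form after rescaling the coordinates. We treat two cases together, each with $0<u_i\le B$.
\begin{itemize}
\item In the \emph{continuous case}, $\cX_i=[0,u_i]$ and $\nabla F$ is $L$-Lipschitz. This is the setting of~\cite{FK}. Our algorithms do not need to know $L$.
\item In the \emph{discrete case}, $\cX_i=\{0,u_i\}$. This is a set function under a knapsack constraint with costs $u_i$. Here we define $\Lambda=1$.
\end{itemize}
We measure complexity by the number of evaluations of $F$, also called queries, and we assume exact real arithmetic. A ratio for $F-F(\vzero)$ implies the same ratio for $F$, so we assume $F(\vzero)=0$ and $\OPT=F(\opt)>0$. We also scale to $B=1$, which does not change $LB^2$.

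\paragraph{Elements.} An \emph{element} is a pair $s=(i,\ell)$ of a coordinate and a \emph{level} $\ell>0$. Its cost is $c(s)=\ell$. It represents the vector $y\ve_i$, where $y$ is the largest point of $\cX_i$ not exceeding $\ell$. For a finite set $S$ of elements, let $c(S)$ be their total cost, let $\vx_S$ be the coordinate-wise maximum of their vectors, and let $f(S)=F(\vx_S)$. We call $S$ \emph{feasible} if $c(S)\le1$. In that case $\vx_S$ is feasible for~\eqref{eq:problem}. We write $S+s$ for $S\cup\{s\}$ and $f(s\mid S)$ for $f(S+s)-f(S)$, and we use the same notation for other set functions.

\begin{observation}
The set function $f$ is monotone and submodular. Raising the levels of elements does not decrease it.
\end{observation}
\begin{proof}
The monotonicity claims follow from the monotonicity of $F$. Submodularity follows from $\vx_{S\cup S'}=\vx_S\vee\vx_{S'}$ and $\vx_{S\cap S'}\le\vx_S\wedge\vx_{S'}$.
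\end{proof}

We fix a set $S^*$ with at most one element per coordinate, $f(S^*)=\OPT$ and $c(S^*)=1$. To obtain it, take the non-zero coordinates of $\opt$ and raise one level if necessary.

\paragraph{Normalized functions.} A set function $\varphi$ is \emph{normalized} if it is monotone and submodular, takes values in $[0,1]$, and has $\varphi(\varnothing)=0$. The main example is $f_V=\min\{f,V\}/V$, which satisfies $f_V(S^*)=1$ when $0<V\le\OPT$. Given $\varphi$, define
\[
r(S)=1-\varphi(S)\qquad\text{and}\qquad h(S)=-\ln r(S)\in[0,\infty]\enspace.
\]
Thus $\varphi(S)\ge1-1/e$ exactly when $h(S)\ge1$. If $r(S)>0$, let $p_s(S)=\varphi(s\mid S)/r(S)$. We often use the facts
\begin{equation}\label{eq:basic}
h(s\mid S)=-\ln(1-p_s(S))\ge p_s(S)\enspace,\qquad
\sum_{o\in Q}p_o(S)\ge1\quad\text{if }\varphi(Q)=1\enspace.
\end{equation}

\section{Nearly Linear Ascent}\label{sec:linear}

This section develops \Table, first for a normalized function $\varphi$ on a ground set $E$ of $N\ge2$ elements. It relies on the lazy density greedy algorithm (see~\cite{BV,EN}), in a version that caps marginal values. Appendix~\ref{app:lazy} gives the short proof.

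\begin{proposition}\label{prop:lazy}
Let $\psi\colon2^E\to[0,1]$ be monotone and submodular, let $\theta>0$, and let $T\ge2$ be an integer. With $O(NT\log(NT))$ evaluations of $\psi$, one can compute a sequence $s_1,\dots,s_m$ with the following properties. Write $k_j(s)=\min\{\theta,\psi(s\mid\{s_1,\dots,s_j\})\}$ and $k_j(P)=\sum_{s\in P}k_j(s)$. For every non-empty $P\subseteq E$, we have $k_m(P)\le1/T$, and for $0\le j<m$,
\[
k_j(s_{j+1})>0\qquad\text{and}\qquad
\frac{k_j(s_{j+1})}{c(s_{j+1})}\ge\Big(1-\frac1T\Big)\cdot\frac{k_j(P)-1/T}{c(P)}\enspace.
\]
\end{proposition}
We call $k_j(s_{j+1})/c(s_{j+1})$ the \emph{capped density} of $s_{j+1}$.

Fix an integer $T\ge3$, and let $K=\lceil T\ln T\rceil$ and $\mu=1/(KT)$. The algorithm keeps a set $Z$ and a table with $K$ rows and $T$ columns. Each cell is empty or holds one element. Choose one cell in each row, uniformly and independently, and let $R$ be the set of elements in the chosen cells. The algorithm tracks $\Phi=\bE[\varphi(Z\cup R)]$. Such an expectation can be computed exactly with $T^K$ queries.

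A \emph{guess} consists of multiples of $\mu$ in $[0,1]$, denoted $\gamma_{j,t}$ and $y_t$ for $j\in[K]$ and $t\in[T]$. We require $\gamma_{j,1}\ge\dots\ge\gamma_{j,T}$ for every $j$, and $\sum_j\gamma_{j,1}\le1$. A guess is abandoned if an element or prefix requested by Algorithm~\ref{alg:table} does not exist.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Table$(\varphi,T)$}\label{alg:table}
\For{every guess $(\gamma,y)$}{
 Start with $Z=\varnothing$ and an empty table.\;
 \For{$t=1$ \KwTo $T$}{
  \For{$j=1$ \KwTo $K$}{
   If $\gamma_{j,t}>0$, put in cell $(j,t)$ a cheapest $s$ with $\bE[\varphi(s\mid Z\cup R)]\ge\gamma_{j,t}$.\;
  }
  Apply Proposition~\ref{prop:lazy} to $\psi(S)=\bE[\varphi(Z\cup S\cup R)]$ with $\theta=1/K$.\;
  Add to $Z$ the shortest prefix of the sequence that increases $\Phi$ by at least $y_t$.\;
 }
 Record every feasible outcome of $Z\cup R$.\;
}
\Return{the best recorded set}.
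\end{algorithm}

\begin{observation}\label{obs:table}
Algorithm~\ref{alg:table} makes $T^{O(T^2)}N\log N$ queries.
\end{observation}
\begin{proof}
Set $\gamma_{j,T+1}=0$. The $KT$ numbers $(\gamma_{j,t}-\gamma_{j,t+1})/\mu$ determine $\gamma$. They are non-negative integers with sum at most $KT$. Hence there are at most $\binom{2KT}{KT}(KT+1)^T=T^{O(T^2)}$ guesses. Each costs $T^K\cdot\mathrm{poly}(T)\cdot N\log N$ queries.
\end{proof}

\begin{lemma}\label{lem:table}
If some feasible $Q\subseteq E$ has $\varphi(Q)=1$, then Algorithm~\ref{alg:table} returns a set of value at least $1-1/e-O(1/T)$.
\end{lemma}
\begin{proof}
Order $Q=\{o_1,o_2,\dots\}$ greedily, so that each $o_j$ has the largest marginal value with respect to $Q_{<j}=\{o_1,\dots,o_{j-1}\}$. These marginal values are non-increasing and sum to $1$, so the $j$th is at most $1/j$. For any state of the algorithm, define
\[
w_j=\bE[\varphi(o_j\mid Z\cup R\cup Q_{<j})]\enspace,
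\]
with $w_j=0$ for $j>|Q|$. Then $\sum_jw_j=1-\Phi$. By submodularity, each $w_j$ is non-increasing over time and is at most $\min\{1/j,\bE[\varphi(o_j\mid Z\cup R)]\}$. Let $P=\{o_j:j>K\}$, $C=c(P)$ and $W=\sum_{j>K}w_j$. Note that $W$ never decreases by more than the simultaneous increase of $\Phi$. A subscript $t$ on $Z$, $\Phi$ or $W$ refers to the end of round $t$. We construct a good guess as the algorithm runs.

\emph{The table.} Let $\gamma_{j,t}$ be the value of $w_j$ just before cell $(j,t)$ is processed, rounded down to a multiple of $\mu$. These numbers meet the requirements on a guess. If $\gamma_{j,t}>0$, then $o_j$ is a candidate for the cell. Hence all elements in row $j$ cost at most $c(o_j)$.

Cell $(j,t)$ is chosen with probability $1/T$, and in that event row $j$ contributed nothing before the cell was filled. By submodularity, filling the cell therefore increases $\Phi$ by at least $\gamma_{j,t}/T$. The cells of round $t$ together increase $\Phi$ by at least
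\begin{equation}\label{eq:cells}
(1-\Phi_t-W_t-K\mu)/T=(1-\Phi_t-W_t-1/T)/T\enspace.
\end{equation}

\emph{The set $Z$.} Suppose that $C>0$. Let $A$ be the longest prefix of the sequence of round $t$ whose addition keeps $c(Z)\le tC/T$. Let $y_t$ be the increase of $\Phi$ that $A$ would cause, rounded down to a multiple of $\mu$. The algorithm adds a prefix $A'$ of $A$, and $A\setminus A'$ would increase $\Phi$ by less than $\mu$ more. Define
\[
U_t=\max\{0,W_t-3/T\}\qquad\text{and}\qquad d_t=t/T-c(Z_t)/C\in[0,1]\enspace.
\]
After adding any prefix of $A$, we would have $W\ge W_t-\mu$. Also, the capped marginal values of the elements of $P$ sum to at least $W$. Since $(1-1/T)(W-1/T)\ge W-2/T$, Proposition~\ref{prop:lazy} shows that every element of $A$ has capped density at least $U_t/C$. So does the element following $A$, if there is one. In particular, $A'$ increases $\Phi$ by at least
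\begin{equation}\label{eq:prefix}
c(A')\cdot U_t/C=(1/T+d_{t-1}-d_t)\,U_t\enspace.
\end{equation}
If $U_t>0$, then $W_t-\mu>1/T$, so the sequence does continue past $A$. The next element and $A\setminus A'$ together cost more than $d_tC$, and their capped marginal values sum to at most $1/K+\mu$. Therefore
\begin{equation}\label{eq:lag}
d_tU_t\le2/K\enspace.
\end{equation}
If $C=0$, we take $y_t=U_t=d_t=0$. The lower bound on the right of~\eqref{eq:prefix} and Inequality~\eqref{eq:lag} then hold trivially. In both cases, every outcome of $Z_T\cup R$ costs at most $c(Q)\le1$.

\emph{The value.} Let $\rho_t=1-\Phi_t-4/T$. Adding~\eqref{eq:cells} and~\eqref{eq:prefix} gives
\[
(1+1/T)\rho_t\le\rho_{t-1}+(d_t-d_{t-1})U_t\enspace.
\]
Multiply by $\alpha_t=(1+1/T)^{t-1-T}$ and sum over $t$. With $d_0=U_{T+1}=0$, we get
\[
\rho_T\le\alpha_1+\sum_{t=1}^Td_t(\alpha_tU_t-\alpha_{t+1}U_{t+1})
\le\alpha_1+\sum_{t=1}^Td_t(U_t-U_{t+1})
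\le\alpha_1+\int_0^1\min\Big\{1,\frac2{Kz}\Big\}\,dz\enspace.
\]
The second inequality uses $\alpha_t\le\alpha_{t+1}\le1$ and $U_t\ge U_{t+1}$, and the third uses~\eqref{eq:lag}. The integral is $O(\log K/K)=O(1/T)$, and $\alpha_1=1/e+O(1/T)$. Thus $\Phi_T\ge1-1/e-O(1/T)$, and some outcome has value at least $\Phi_T$.
\end{proof}

To handle the continuous case we need a small ground set. The next proposition, proved in Appendix~\ref{app:ground}, provides one.

\begin{proposition}\label{prop:ground}
For $\eps\in(0,1/2)$, one can compute a set $E$ of elements containing a feasible set $Q$ with
\[
f(Q)\ge(1-7\eps)\OPT\qquad\text{and}\qquad\max_{s\in Q}f(\{s\})\ge\max_{o\in S^*}f(\{o\})-2\eps^2\OPT\enspace,
\]
where an empty maximum is $0$. The size of $E$ and the number of queries are $O(n(\Lambda+\log(1/\eps))/\eps^2)$.
\end{proposition}

\begin{theorem}\label{thm:linear}
Let $\eps\in(0,1/2)$. A monotone submodular set function on $N$ elements can be maximized under a knapsack constraint to within $1-1/e-\eps$, deterministically, with $(1/\eps)^{O(1/\eps^2)}N\log N$ queries. In the continuous case of Problem~\eqref{eq:problem}, the same ratio is achievable deterministically with $(1/\eps)^{O(1/\eps^2)}n\Lambda^2$ queries.
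\end{theorem}
\begin{proof}
Li et al.~\cite[Theorem~3.2]{LFKK} give a deterministic $(1/2-\delta)$-approximation for the set function problem in time $O(N\delta^{-1}\log\delta^{-1})$. Let $V_0$ be the value it finds for $\delta=1/4$. If $V_0=0$, we are done. Otherwise, run Algorithm~\ref{alg:table} on $f_V$ for each $V=V_0(1+1/T)^j\le4V_0$, $j\ge0$. One of these $O(T)$ values is at most the optimum and within a factor $1+1/T$ of it. With $T=\Theta(1/\eps)$, the first claim follows from Observation~\ref{obs:table} and Lemma~\ref{lem:table}. For the second, apply Proposition~\ref{prop:ground} and then the first claim, both with $\eps/8$, and note that $\log(n\Lambda)=O(\Lambda)$.
\end{proof}

\section{High Precision Ascent}\label{sec:precise}

We now turn to instances in which the optimum is spread over many cheap elements. Throughout this section, $\varphi$ is normalized, its ground set has $N$ elements, and $g\in(0,g_0]$ is a precision parameter. Here $g_0\le10^{-6}$ is an absolute constant, small enough for the finitely many estimates below that are stated for small $g$.

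The basic step is Algorithm~\ref{alg:advance}. It extends a feasible set $X$ until less than $b$ of the budget remains, while increasing $h$ at an average rate of about $\lambda$ per unit of cost. It accepts an element when its rate exceeds $\lambda-\sigma$. Any surplus over this threshold increases $\sigma$, which makes later acceptances easier.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Adv$(X,\lambda,b)$}\label{alg:advance}
Let $Y\gets X$, and for $S\supseteq X$ define $\displaystyle\sigma(S)=\frac{g^2+h(S)-h(X)-\lambda\, c(S\setminus X)}{2-c(S\setminus X)}$.\;
\While{$c(Y)\le1-b$ and $h(Y)<1+g$}{
 Draw a uniformly random element $s$.\;
 \lIf{$c(s)\le b$ and $\sigma(Y+s)>\sigma(Y)$}{$Y\gets Y+s$.}
}
\Return{$Y$}.
\end{algorithm}

We say that a call is \emph{supported} if the following holds for every set $Y$ with which an iteration can begin. There are weights $a_s\in[0,1]$ on the elements of cost at most $b$ such that
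\begin{equation}\label{eq:support}
\sum_sa_sc(s)\ge\frac16\qquad\text{and}\qquad\sum_sa_s\big(h(s\mid Y)-\lambda c(s)\big)\ge0\enspace.
\end{equation}
Let $D=18N(1+\ln(4/g^2))$.

\begin{lemma}\label{lem:advance}
Let $X$ be feasible, $h(X)<1+g$ and $\lambda\in[0.9,2]$. Throughout Algorithm~\ref{alg:advance}, the set $Y$ is feasible and $h(Y)-h(X)\ge\lambda\,c(Y\setminus X)-g^2$. A supported call makes at most $D$ draws in expectation.
\end{lemma}
\begin{proof}
Feasibility is immediate. The inequality holds because $\sigma$ starts at $g^2/2$ and never decreases.

Consider the start of an iteration, and write $\sigma=\sigma(Y)$. We have $\sigma<\lambda$, since this is equivalent to $g^2+h(Y)-h(X)<2\lambda$. For an element of cost at most $b$, let $z_s=\max\{0,h(s\mid Y)-(\lambda-\sigma)c(s)\}$. For other elements let $z_s=0$. Then $z_s=0$ for $s\in Y$. For $s\notin Y$ of cost at most $b$, direct calculation gives
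\[
\sigma(Y+s)-\sigma=\frac{h(s\mid Y)-(\lambda-\sigma)c(s)}{2-c((Y+s)\setminus X)}\enspace.
\]
Drawing $s$ therefore increases $\ln\sigma$ by at least $\ln(1+z_s/(2\sigma))\ge\xi$, where $\xi=\frac13\min\{1,z_s/\sigma\}$.

By~\eqref{eq:support}, $\sum_sz_s\ge\sigma/6$. Hence the conditional expectation of $\xi$ is at least $1/(18N)$. On the other hand, $\sigma\in[g^2/2,2]$ at the start of every iteration, so the sum of $\xi$ over all iterations is at most $\ln(4/g^2)+1/3$. Comparing expectations bounds the expected number of iterations by $D$.
\end{proof}

Algorithm~\ref{alg:precise} has three stages. The first spends almost the whole budget at a rate slightly above $1$. The second is a single pass that collects elements of unusually high density. The third spends the rest on cheaper and cheaper elements. Because of the pass, little is lost by ignoring the elements that no longer fit. The parameters are
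\[
\eta=2g^{1/4}\enspace,\qquad b_j=1.01^j\cdot g/4\enspace,\qquad\lambda_j=1-g-60\eta g/b_j\enspace,
\]
and $J=O(\log(1/g))$ is the largest index with $b_J<3\eta$. For small $g$ we have $\lambda_j\ge1-g-240\eta\ge0.9$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Precise$(\varphi,g)$}\label{alg:precise}
\tcp{Return the current set as soon as its $h$ value is at least $1+g$, or the total number of draws exceeds $2(J+2)D$.}
Discard all elements of cost greater than $\sqrt{2g}$.\;
Let $X_0\gets\Adv(\varnothing,\,1+0.47g,\,3\eta)$ and $X\gets X_0$.\;
\For{every element $s$}{
 \lIf{$c(X\setminus X_0)<\eta$ and $\varphi(s\mid X)\ge(1+\eta)\,r(X_0)\,c(s)$}{$X\gets X+s$.}
}
\lFor{$j=J$ down to $0$}{$X\gets\Adv(X,\lambda_j,b_j)$.}
\Return{$X$}.
\end{algorithm}

\begin{observation}\label{obs:precise}
Algorithm~\ref{alg:precise} makes $O(N\log^2(1/g))$ queries and returns a feasible set.
\end{observation}
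\begin{proof}
Each draw and each step of the pass needs one query. We have $c(X_0)\le1-3\eta+\sqrt{2g}$, so the cost after the pass is at most $1-2\eta+2\sqrt{2g}\le1$. The calls to \Adv\ preserve feasibility.
\end{proof}

\begin{lemma}\label{lem:precise}
Suppose that a subset $Q$ of the ground set and a number $\hat q\ge g/4$ satisfy
\begin{equation}\label{eq:hyp}
\varphi(Q)=1\enspace,\qquad c(Q)\le1+\frac g{50}\enspace,\qquad g\le\sum_{o\in Q}c(o)^2\le2g\enspace,\qquad\sum_{o\in Q:\,c(o)\le\hat q}c(o)\ge\frac15\enspace.
\end{equation}
Then, with probability at least $1/2$, the output $X$ of Algorithm~\ref{alg:precise} has $h(X)\ge1+0.45g-1.01\hat q$.
\end{lemma}
\begin{proof}
All elements of $Q$ cost at most $\sqrt{2g}$. Thus none is discarded, and we may assume $\hat q\le\sqrt{2g}$. We first ignore the limit on the number of draws, and show that the claimed value is reached using only supported calls. Reaching $h\ge1+g$ is sufficient, so each step below assumes that this has not yet happened.

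\emph{The first call.} Let $a_o=1-c(o)$ for $o\in Q$, and give all other elements weight zero. Then $\sum_oa_oc(o)\ge(1-\sqrt{2g})/5\ge1/6$. The convex function $-\ln(1-p)$ lies above its tangent at $p=c(o)$, so
\[
h(o\mid Y)\ge c(o)+\frac{c(o)^2}2+\frac{p_o(Y)-c(o)}{1-c(o)}\enspace.
\]
By~\eqref{eq:basic} and~\eqref{eq:hyp}, it follows that
\[
\sum_{o\in Q}a_o\big(h(o\mid Y)-c(o)\big)\ge(1-\sqrt{2g})\,\frac g2+1-c(Q)\ge0.475g\ge0.47g\sum_{o\in Q}a_oc(o)\enspace.
\]
So the call is supported. It ends with $c(X_0)>1-3\eta$. By Lemma~\ref{lem:advance}, for small $g$,
\begin{equation}\label{eq:first}
h(X_0)-c(X_0)\ge0.47g(1-3\eta)-g^2\ge0.46g\enspace.
\end{equation}

\emph{The later change in $h-c$.} By~\eqref{eq:basic}, each element $s$ added in the pass increases $h-c$ by at least $\eta c(s)$. Call $j$ of the last loop starts with less than $1.01b_j$ of the budget remaining. By Lemma~\ref{lem:advance}, it decreases $h-c$ by at most
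\[
2b_j(1-\lambda_j)+g^2=2b_jg+120\eta g+g^2\le127\eta g\enspace.
\]
For small $g$ we have $127\eta(J+1)\le0.01$. Let $x$ be the cost spent in the pass. Since call $j$ ends with $c(X)>1-b_j$, at its end we have
\begin{equation}\label{eq:after}
h(X)\ge1-b_j+0.45g+\eta x\enspace.
\end{equation}

\emph{Support for the later calls.} For call $j$, give weight $1$ to the elements of $P_j=\{o\in Q:c(o)\le b_j\}$ and weight zero to all others. If $b_j\ge\hat q$, then $c(P_j)\ge1/5$. In that case, by~\eqref{eq:basic} and the definition of $\lambda_j$, the call is supported provided that
\begin{equation}\label{eq:need}
\sum_{o\in P_j}p_o(Y)\ge c(P_j)-\frac g{50}-\frac{12\eta g}{b_j}\enspace.
\end{equation}
There are two cases.

Suppose that $x\ge\eta$. For every $j$ with $b_j\ge\sqrt{2g}$ we have $P_j=Q$, and~\eqref{eq:need} follows from~\eqref{eq:basic}. The last such call has $b_j\le1.01\sqrt{2g}$. At its end, \eqref{eq:after} gives $h(X)\ge1-1.01\sqrt{2g}+4\sqrt g\ge1+g$.

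Suppose instead that $x<\eta$. Then every element was either added in the pass or failed the density test. By submodularity, $\varphi(o\mid Y)\le(1+\eta)r(X_0)c(o)$ for every $o\in Q$ and every later set $Y$. We have $h(X_0)\ge1-3\eta$ by~\eqref{eq:first}, and $h(Y)<1+g$. Hence
\[
p_o(Y)\le(1+\eta)e^{3\eta+g}c(o)\le(1+6\eta)c(o)\enspace.
\]
Moreover, $c(Q\setminus P_j)\le\sum_oc(o)^2/b_j\le2g/b_j$. Therefore
\[
\sum_{o\in P_j}p_o(Y)\ge1-(1+6\eta)\,c(Q\setminus P_j)\ge c(P_j)+1-c(Q)-\frac{12\eta g}{b_j}\enspace,
\]
which implies~\eqref{eq:need}. Thus all calls with $b_j\ge\hat q$ are supported. The last of them has $b_j\le1.01\hat q$, and~\eqref{eq:after} gives the claimed value at its end.

In both cases the value is reached within $J+2$ supported calls, and hence within $(J+2)D$ draws in expectation. By Markov's inequality, the limit on draws interrupts these calls with probability at most $1/2$. Later additions do not decrease $h$.
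\end{proof}

\section{The Exact Optimal Ratio}\label{sec:exact}

We now combine the two algorithms. Let $\nu=10^{-4}g_0$. We call the instance \emph{light} if $f(\{o\})\le\nu\cdot\OPT/2$ for all $o\in S^*$, and \emph{heavy} otherwise.

Light instances need only a geometric grid of levels. For $\delta\in(0,1)$, let $E(\delta)$ consist of all elements whose level is of the form $(\delta/n)(1+\delta)^j\le2$ with an integer $j\ge0$. Its size is $O(n\log(n/\delta)/\delta)$. For $o\in S^*$, let $o^+$ be the element obtained by rounding its level up to this grid. Then
\begin{equation}\label{eq:round}
c(o)\le c(o^+)\le\max\{(1+\delta)c(o),\delta/n\}\qquad\text{and}\qquad\sum_{o\in S^*}\big(c(o^+)-c(o)\big)\le2\delta\enspace.
\end{equation}

Algorithm~\ref{alg:test} receives a target $V$ and tries to record a set of value slightly above $(1-1/e)V$. In it, $\kappa$ is a sufficiently large absolute constant. Algorithm~\ref{alg:exact} first deals with heavy instances, and then uses binary search on $V$.

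\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Test$(V)$}\label{alg:test}
Let $\varphi=f_V$.\;
Apply Proposition~\ref{prop:lazy} to $\varphi$ on $E(\nu)$ with $\theta=\nu$ and $T=\lceil1/\nu\rceil$. Record the longest feasible prefix.\label{line:greedy}\;
\For{every $g=g_0/1.01^j\ge1/(2n)$, where $j=0,1,\dots$}{
 \For{each of $\lceil\kappa ng\ln n\rceil$ independent trials}{
  Draw a uniformly random coordinate $i$.\;
  \For{$\ell\in\{0,g/100,2g/100,\dots,17g\}$}{
   Let $S_0=\{(i,\ell)\}$, or $S_0=\varnothing$ if $\ell=0$. Record $S_0$.\;
   If $r(S_0)>0$, run \Precise\ with precision $g$ on the ground set $E(g/1000)$, the function $S\mapsto(\varphi(S_0\cup S)-\varphi(S_0))/r(S_0)$ and the costs $c/(1-\ell)$. Record the union of its output and $S_0$.\;
  }
 }
}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Exact}\label{alg:exact}
Compute the set $E$ of Proposition~\ref{prop:ground} for $\eps=\nu/100$.\;
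For every $s\in E$, apply Theorem~\ref{thm:linear} with this $\eps$ to $S\mapsto f(S+s)-f(\{s\})$ on $E$, with budget $1-c(s)$. Record the output together with $s$.\label{line:heavy}\;
Record the solution that Theorem~\ref{thm:linear} gives for Problem~\eqref{eq:problem} with accuracy $0.1$. Let $V^-$ be its value, and let $V^+\gets2V^-$.\;
\While{$V^+>(1+\frac\nu{4n})V^-$}{
 Let $V\gets(V^-+V^+)/2$ and run \Test$(V)$.\;
 \leIf{a recorded set has $f$ value at least $(1-\frac1e)(1+\frac\nu{4n})V$}{$V^-\gets V$}{$V^+\gets V$.}
}
\Return{$\vx_S$ for the recorded set $S$ that maximizes $f$}.
\end{algorithm}

\begin{observation}\label{obs:exact}
Algorithm~\ref{alg:exact} records only feasible sets and makes $O(n^2(\Lambda^3+\log^6n))$ queries.
\end{observation}
\begin{proof}
Every subroutine respects the budget it is given. We have $|E|=O(n\Lambda)$, so Line~\ref{line:heavy} makes $O(n^2\Lambda^2\log(n\Lambda))$ queries.

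In \Test, $|E(g/1000)|=O(n\log n/g)$. By Observation~\ref{obs:precise}, a trial makes $O(n\log^3n/g)$ queries. There are $O(ng\log n)$ trials for each of $O(\log n)$ values of $g$. Thus a call to \Test\ makes $O(n^2\log^5n)$ queries, and there are $O(\log n)$ calls. The other steps fit within these bounds.
\end{proof}

\begin{lemma}\label{lem:heavy}
On a heavy instance, Line~\ref{line:heavy} of Algorithm~\ref{alg:exact} records a set of value at least $(1-1/e)\OPT$.
\end{lemma}
\begin{proof}
The set $Q$ of Proposition~\ref{prop:ground} contains an element $s$ with $f(\{s\})\ge\nu\cdot\OPT/4$. The set recorded for this element has value at least
\[
f(\{s\})+\Big(1-\frac1e-\eps\Big)\big(f(Q)-f(\{s\})\big)\ge\Big(1-\frac1e-8\eps+\frac\nu{4e}\Big)\OPT\ge\Big(1-\frac1e\Big)\OPT\enspace.\qedhere
\]
\end{proof}

In the next two lemmas, the instance is light and $\OPT/2\le V\le\OPT$. Then $\varphi=f_V$ satisfies $\varphi(S^*)=1$, and $\varphi(\{o\})\le\nu$ for all $o\in S^*$. Call $o\in S^*$ \emph{weak} if $\varphi(\{o\})<0.9c(o)$, and let $\omega$ be the total cost of the weak elements. Not all elements are weak, since $\sum_{o\in S^*}\varphi(\{o\})\ge1=c(S^*)$. When $\omega$ is large, the other elements are unusually dense, and the greedy algorithm gains from them at its start.

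\begin{lemma}\label{lem:weak}
If $\omega\ge g_0$, then the set $S$ recorded in Line~\ref{line:greedy} of Algorithm~\ref{alg:test} has $h(S)\ge1+\nu$.
\end{lemma}
\begin{proof}
We may assume $r(S)>1/3$. Consider a prefix $S'$ of $S$, possibly $S$ itself, and let $r=r(S')$. The capped marginal value of $o^+$ is at least $\varphi(o\mid S')$, because the latter is at most $\nu$. These values sum to at least $r>1/T$, so $S'$ has a successor in the sequence. Apply Proposition~\ref{prop:lazy} with $P=\{o^+:o\in S^*\}$. The successor has capped density at least
\[
(1-\nu)\rho\ge(1-6\nu)r\enspace,\qquad\text{where }\rho=\frac{r-\nu}{1+2\nu}\enspace.
\]
In particular, the successor of $S$ costs at most $4\nu$, so $c(S)\ge1-4\nu$. Also, by~\eqref{eq:basic}, each element $s$ of $S$ increases $h$ by at least $(1-6\nu)c(s)$.

If $r\ge0.95$, we get a better bound by omitting the weak elements from $P$. This replaces $\rho$ by
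\[
\frac{r-\nu-0.9\omega}{1+2\nu-\omega}=\rho+\frac{\omega(\rho-0.9)}{1+2\nu-\omega}\ge(1+0.04\omega)\rho\enspace.
\]
An element $s$ added at such a time thus satisfies $(1-6\nu)c(s)\le(1-0.03\omega)\,h(s\mid S')$. Since $h(S)\ge1-10\nu$, the value of $r$ does fall below $0.95$. So these early elements increase $h$ by at least $-\ln0.95>0.05$ in total. Summing over all elements of $S$ gives
\[
h(S)\ge(1-6\nu)(1-4\nu)+0.0015\omega\ge1-10\nu+15\nu\enspace.\qedhere
\]
\end{proof}

When $\omega$ is small, either no guess is needed or many coordinates are good guesses.

\begin{lemma}\label{lem:sample}
If $\omega<g_0$, then with probability at least $1-n^{-0.014\kappa}$, Algorithm~\ref{alg:test} records a set $S$ with $h(S)\ge1+\nu/n$.
\end{lemma}
\begin{proof}
Every element of $S^*$ costs at most $\max\{\omega,\nu/0.9\}\le g_0$. Since $c(S^*)=1$ and $|S^*|\le n$, the quantity $G=\sum_{o\in S^*}c(o)^2$ lies in $[1/n,g_0]$. The algorithm therefore tries a value $g$ with
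\[
1.01g\le G\le1.03g\enspace.
\]
Fix this value and let $\delta=g/1000$. By~\eqref{eq:round} and the triangle inequality,
\begin{equation}\label{eq:squares}
G\le\sum_{o\in S^*}c(o^+)^2\le\big((1+\delta)\sqrt G+\delta/\sqrt n\big)^2\le(1+2\delta)^2G\le1.04g\enspace.
\end{equation}
Let $q$ be the smallest number such that the elements of $S^*$ of cost at most $q$ have total cost at least $1/4$. The elements of cost at least $q$ have total cost more than $3/4$. Hence $q\le4G/3\le1.38g$. We show that each trial for this $g$ succeeds with probability at least $0.014/(ng)$.

\emph{Case 1: $q\le G/3$.} Consider the run with $\ell=0$. By~\eqref{eq:round} and~\eqref{eq:squares}, the conditions~\eqref{eq:hyp} hold for $Q=\{o^+:o\in S^*\}$ and $\hat q=0.35g$. By Lemma~\ref{lem:precise}, the run returns a set with $h\ge1+0.09g$ with probability at least $1/2\ge0.014/(ng)$.

\emph{Case 2: $q>G/3$.} Call $o\in S^*$ \emph{good} if it is not weak and $q\le c(o)\le12q$. The elements of cost above $12q$ have total cost at most $G/(12q)<1/4$. So the good elements have total cost at least $1/2-g_0\ge0.48$, and their number is at least $0.04/q\ge0.028/g$. A trial draws the coordinate of a good element with probability at least $0.028/(ng)$.

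Suppose that it draws the coordinate of the good element $\bar o$. Consider the run in which $\ell$ is $c(\bar o)$ rounded up to a multiple of $g/100$. This run exists because $12q\le17g$. It has
\[
h(S_0)\ge\varphi(S_0)\ge\varphi(\{\bar o\})\ge0.9q\enspace.
\]
If $r(S_0)=0$, we are done. Otherwise, we check~\eqref{eq:hyp} for the instance given to \Precise, with $Q=\{o^+:o\in S^*\setminus\{\bar o\}\}$, $\hat q=1.01q\ge g/4$ and costs $c'=c/(1-\ell)$.
\begin{itemize}
\item We have $\varphi(S_0\cup Q)=1$, so $Q$ has value $1$ in this instance.
\item We have $c(Q)\le1-c(\bar o)+2\delta\le1-\ell+0.012g$, so $c'(Q)\le1+g/50$.
\item The sum of $c'(s)^2$ over $s\in Q$ is at least $G-(17g)^2\ge g$ and at most $1.04g/(1-17g)^2\le2g$.
\item If $c(o)\le q$, then $c'(o^+)\le(1+\delta)q/(1-17g)\le\hat q$. These elements, excluding $\bar o$, have total cost at least $1/4-17g\ge1/5$.
\end{itemize}
The $h$ value of a set $X$ in this instance equals $h(S_0\cup X)-h(S_0)$. By Lemma~\ref{lem:precise}, with probability at least $1/2$ the recorded union has
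\[
h\ge0.9q+1+0.45g-1.0201q\ge1+0.45g-0.1201\cdot1.38g\ge1+0.28g\enspace.
\]

In both cases a successful trial gives $h\ge1+0.09g\ge1+\nu/n$. All trials fail with probability at most $\exp(-0.014\kappa\ln n)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:exact}
Algorithm~\ref{alg:exact} returns a feasible solution of Problem~\eqref{eq:problem} whose value, with probability at least $1-1/n$, is at least $(1-1/e)\cdot F(\opt)$. It makes $O(n^2(\Lambda^3+\log^6n))$ queries in the continuous case and $O(n^2\log^6n)$ queries in the discrete case.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:exact} and Lemma~\ref{lem:heavy}, it remains to bound the value on light instances. Initially $V^-\ge\OPT/2$ and $V^+\ge\OPT$. There are at most $\lceil\log_2(4n/\nu)\rceil$ calls to \Test. For a large enough constant $\kappa$, Lemmas~\ref{lem:weak} and~\ref{lem:sample} and a union bound give the following with probability at least $1-1/n$. Every call with $V\le\OPT$ records a set of value at least
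\[
\big(1-e^{-1-\nu/n}\big)V\ge\Big(1-\frac1e+\frac\nu{2en}\Big)V\ge\Big(1-\frac1e\Big)\Big(1+\frac\nu{4n}\Big)V\enspace.
\]
In this event, $V^+\ge\OPT$ holds throughout. Moreover, at all times some recorded set has value at least $(1-1/e)(1+\nu/(4n))V^-$. When the loop ends, this is at least $(1-1/e)V^+\ge(1-1/e)\OPT$.
\end{proof}

\section{Conclusion}

The ratio $1-1/e$ can be attained exactly under a linear constraint with $\tilde O(n^2)$ queries, both for smooth monotone continuous submodular functions and for set functions. The ratio $1-1/e-\eps$ needs only nearly linearly many queries for fixed $\eps$. We leave open whether $\tilde O(n)\,\mathrm{poly}(1/\eps)$ queries suffice, and whether the nearly quadratic bound can be achieved deterministically or with a moderate constant.

\appendix

\section{Proof of Proposition~\ref*{prop:lazy}}\label{app:lazy}

Keep all elements in a queue, with initial keys $k_0(s)$. While the queue is non-empty, take an element $s$ with the largest ratio of key to cost, and compute its current capped marginal value $k$.
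\begin{itemize}
\item If $k<1/(NT)$, delete $s$.
\item Otherwise, if $k$ is at least $1-1/T$ times the key of $s$, append $s$ to the sequence and delete it.
\item Otherwise, replace the key of $s$ by $k$.
\end{itemize}
Keys start at most $1$. Each replacement shrinks a key by a factor of at least $1-1/T$ and leaves it at least $1/(NT)$. Thus each element is examined $O(T\log(NT))$ times.

The deleted elements contribute at most $1/T$ in total to $k_j(P)$. This gives $k_m(P)\le1/T$. By submodularity, the key of an element in the queue is an upper bound on its current capped marginal value. Hence, when $s_{j+1}$ is selected, its ratio of key to cost is at least $(k_j(P)-1/T)/c(P)$. The second rule now gives the claimed bound on its capped density.\qed

\section{Proof of Proposition~\ref*{prop:ground}}\label{app:ground}

First lower each element $(i,\ell)$ of $S^*$ with $\ell>u_i$ to level $u_i$. This does not change its vector. In the discrete case, $E=\{(i,u_i):i\in[n]\}$ now contains $S^*$, and we are done.

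In the continuous case, let $F_i(\ell)=F(\ell\ve_i)$ and $M=\max_iF_i(u_i)$. Then $M\le\OPT\le nM$. By the mean value theorem and smoothness, $F_i'\le M/u_i+Lu_i$. Since $u_i\le1$, the function $F_i$ increases by at most $2^{-t}(M+L)$ on an interval of length $2^{-t}u_i$. This is at most $\eps^2M/n$ for some $t=O(\Lambda+\log(1/\eps))$.

For each coordinate $i$, the set $E$ contains two kinds of levels.
\begin{itemize}
\item \emph{Cost levels.} These are $u_i(1+\eps)^{-j}$ for $j=0,1,\dots$, up to and including the first one at which $F_i\le\eps M/n$. There are $O(t/\eps)$ of them.
\item \emph{Value levels.} For each multiple $y$ of $\eps^2M$ in $(0,F_i(u_i)]$, bisect $[0,u_i]$ while keeping an interval $[a,b]$ with $F_i(a)<y\le F_i(b)$. Stop when $F_i(b)-F_i(a)\le\eps^2M$, and include the level $a$ if it is positive. This takes $O(t/\eps^2)$ queries in total.
\end{itemize}
The bounds on $|E|$ and on the number of queries follow.

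To construct $Q$, order $S^*=\{o_1,o_2,\dots\}$ greedily, and let $v_j=f(o_j\mid\{o_1,\dots,o_{j-1}\})\le\OPT/j$. Call the first $\lceil1/\eps\rceil$ elements \emph{large} and the others \emph{small}. Let $C$ be the total cost of the small elements. We modify $S^*$ in three steps.

First, delete small elements in increasing order of $v_j/c(o_j)$ until the deleted cost is at least $\eps C$. The values $v_j$ of all deleted elements but the last sum to at most $\eps\OPT$, and the last has $v_j\le\eps\OPT$. By submodularity, this step loses at most $2\eps\OPT$.

Second, delete each remaining small element whose level is below all cost levels of its coordinate. This loses at most $\eps M$. Round the other small elements up to cost levels. Their total cost is now at most $(1+\eps)(1-\eps)C\le C$.

Third, consider a large element $(i,\ell)$, and round $F_i(\ell)$ down to a multiple $y$ of $\eps^2M$. Let $a$ be the left endpoint found by the bisection for $y$, or $a=0$ if $y=0$. Then $a\le\ell$ and $F_i(a)\ge F_i(\ell)-2\eps^2M$. Lower the element to level $a$, deleting it if $a=0$. If $\vx$ and $\vx'$ are the vectors before and after this change, submodularity applied to $\vx'$ and $\ell\ve_i$ gives
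\[
F(\vx)-F(\vx')\le F_i(\ell)-F_i(a)\le2\eps^2M\enspace.
\]
There are at most $2/\eps$ large elements, so this step loses at most $4\eps M$.

The resulting set $Q\subseteq E$ is feasible and has value at least $(1-7\eps)\OPT$. Finally, $o_1$ has the largest singleton value in $S^*$, and its value decreased by at most $2\eps^2\OPT$.\qed

\end{document}
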